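\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\es}{\varnothing}

\title{A short proof of the central limit theorem for\\
$U$-statistics of Poisson point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reitzner and Schulte bounded the Wasserstein distance between a normalized
$U$-statistic of order $k$ of a Poisson point process and a Gaussian random
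variable by a sum of fourth order integrals of the kernel. This theorem is
derived here directly from the Slivnyak--Mecke formula and Stein's equation.
The proof adds $k$ points to the process at once and computes only first and
second moments. It uses no chaos expansion, Malliavin operator, product formula
or approximation argument. The constant $2k^{7/2}$ in the bound can be replaced
by $4$ for every $k$.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60F05; secondary 60G55, 60D05.

\noindent\emph{Key words and phrases.} Central limit theorem, Poisson point
process, size-bias coupling, Slivnyak--Mecke formula, Stein's method,
$U$-statistic.

\section{Introduction}

Since the work of Peccati, Sol\'e, Taqqu and Utzet \cite{PSTU}, the standard
route to the normal approximation of Poisson functionals has combined Stein's
method with Malliavin calculus. One of the first results obtained in this way
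is the central limit theorem for $U$-statistics of Reitzner and Schulte
\cite{RS}, which rests on \cite{PSTU} and on the Fock space representation of
Last and Penrose \cite{LP11}. It has become a common tool for Poisson
hyperplanes, random geometric graphs and other models of stochastic geometry.
In this note we show that it has a short elementary proof.

For a Poisson point process $\eta$ on $X$ and a symmetric integrable function
$f$ on $X^k$, consider the sum
\[
F=\sum_{(x_1,\ldots,x_k)\in\eta^k_{\neq}}f(x_1,\ldots,x_k)
\]
over all $k$-tuples of distinct points of $\eta$. Let $N$ be a standard
Gaussian random variable. Theorem 4.7 of \cite{RS} asserts that, if $F$ is
absolutely convergent,
\begin{equation}\label{eq:RS}
d_W\biggl(\frac{F-\E F}{\sqrt{\V F}},N\biggr)
\leq 2k^{7/2}\sum_{1\leq i\leq j\leq k}\frac{\sqrt{M_{ij}(f)}}{\V F}.
\end{equation}
Here $M_{ij}(f)$ is a sum of integrals of four copies of $|f|$, indexed by
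connected partitions; see \eqref{eq:M}. Our Theorem \ref{thm:main} gives, under
the same assumptions,
\begin{equation}\label{eq:main}
d_W\biggl(\frac{F-\E F}{\sqrt{\V F}},N\biggr)
\leq 2\sum_{i,j=1}^k\frac{\sqrt{M_{ij}(f)}}{\V F}.
\end{equation}
Since $M_{ij}=M_{ji}$, this is \eqref{eq:RS} with $\min\{k,2\}$ in place of
$k^{7/2}$.

The proof in \cite{RS} expands $F$ into multiple Wiener--It\^o integrals,
inserts the expansion into the Malliavin--Stein bound of \cite{PSTU}, evaluates
expectations of products of four such integrals for simple kernels, and passes
to the limit. Related bounds were obtained along these lines by Lachi\`eze-Rey
and Peccati \cite{LRP} and, for the Kolmogorov distance, by Schulte
\cite{Schulte} and Eichelsbacher and Th\"ale \cite{ET}. The closest earlier
simplification we know is due to Last, Penrose, Schulte and Th\"ale
\cite{LPST}. They derive the moment formulae for multiple integrals from the
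Slivnyak--Mecke formula, but their quantitative results still use the chaos
expansion and a Malliavin--Stein bound. For a single multiple integral, fourth
moment bounds whose constants are bounded in the order are known
\cite{DP,DVZ,Zheng}. Second order Poincar\'e inequalities \cite{LPS,TY} give
rates for local $U$-statistics in terms of different quantities.

We start instead from the coupling that adds $k$ points to $\eta$
simultaneously. For $f\geq0$ this is a size-bias coupling, and the resulting
Proposition \ref{prop:abstract} is the classical bound of Baldi, Rinott and
Stein \cite{BRS} and Goldstein and Rinott \cite{GR}. Versions for Stein
couplings and Palm measures are in \cite{CR,CRX}. Pianoforte and Schulte
\cite{PS} applied size-bias coupling to the Poisson approximation of Poisson
$U$-statistics. The notation for finite sets and the identity \eqref{eq:split}
are also standard; see Kondratiev and Kuna \cite{KK}.

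To our knowledge, what is new is the treatment of the two error terms. The first
is the variance of a random variable that is \emph{linear} in $F$. The second
involves only second moments of increments of $F$. Hence the variance formula
for $U$-statistics suffices for both. We bound both by the norm of one explicit
function $Q$, also when $f$ changes sign. The connected partitions appear only
at the end, when $Q$ is squared. The only results we quote without proof are
the Slivnyak--Mecke formula and the bounds for the solution of Stein's equation.

Section \ref{sec:prelim} states these two results. Section \ref{sec:U} computes
second moments of $U$-statistics, and Section \ref{sec:CLT} contains the proof
of \eqref{eq:main}. In Section \ref{sec:geom} we record the consequence for
geometric $U$-statistics.

\section{Poisson point processes and Stein's equation}\label{sec:prelim}

\subsection{Poisson point process}

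As in \cite{RS}, $X$ is a Borel space and $\eta$ is a Poisson point process on
$X$ whose intensity measure $\mu$ is $\sigma$-finite and nonatomic. The process
is simple, and we treat it as a countable subset of $X$.

The letters $a,b,c,u,v,w,x,y,z$ denote \emph{finite subsets} of $X$, possibly
empty. We write $|x|$ for the cardinality of $x$ and $xy$ for $x\cup y$. A
measurable function $p$ of finite sets is given by a symmetric measurable
function on each $X^n$, $n\geq0$. Its integral is
\[
\int p(x)\,dx=p(\es)+\sum_{n=1}^\infty\frac1{n!}
\int_{X^n}p(\{x_1,\ldots,x_n\})\,d\mu(x_1)\cdots d\mu(x_n).
\]
Because $\mu$ is nonatomic, tuples with a repeated entry are negligible.
Likewise, different variables of integration are almost everywhere disjoint
from each other and from $\eta$.

We use two identities for measurable $H\geq0$. The first is the
Slivnyak--Mecke formula \cite[Theorem 4.4]{LPbook}, divided by $n!$ and summed
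over the number $n$ of points:
\begin{equation}\label{eq:mecke}
\E\sum_{x\subset\eta}H(x,\eta)=\int\E H(x,\eta\cup x)\,dx.
\end{equation}
The second is the splitting formula
\begin{equation}\label{eq:split}
\int\sum_{a_1\sqcup\cdots\sqcup a_m=x}H(a_1,\ldots,a_m)\,dx
=\int\cdots\int H(a_1,\ldots,a_m)\,da_1\cdots da_m,
\end{equation}
where the sum runs over all ordered decompositions of $x$ into $m$ disjoint,
possibly empty, parts. It holds because a set of $n$ points has
$n!/(n_1!\cdots n_m!)$ decompositions with part sizes $n_1,\ldots,n_m$. Both
identities extend to signed $H$ if one side is finite for $|H|$.

\subsection{Stein's equation}

The Wasserstein distance $d_W(Y,Z)$ is the supremum of $|\E\psi(Y)-\E\psi(Z)|$
over all $1$-Lipschitz functions $\psi\colon\R\to\R$. For each such $\psi$, the
equation
\[
\varphi'(t)-t\varphi(t)=\psi(t)-\E\psi(N),\qquad t\in\R,
\]
has a solution $\varphi$ such that $|\varphi'|\leq1$ and $\varphi'$ is
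$2$-Lipschitz \cite[Lemma 2.4]{CGS}. In particular,
\begin{equation}\label{eq:taylor}
|\varphi(s+t)-\varphi(s)-t\varphi'(s)|\leq t^2,\qquad s,t\in\R.
\end{equation}

\section{Second moments of $U$-statistics}\label{sec:U}

\subsection{Sums over finite subsets}

For a measurable function $p$ of finite sets, put
\[
U(p)=\sum_{x\subset\eta}p(x),\qquad
\widehat p(z)=\int p(zy)\,dy,\qquad
\|p\|^2=\int_{z\neq\es}p(z)^2\,dz.
\]
Note that the empty set is left out of the norm. We call $p$ \emph{admissible}
if $\int\widehat{|p|}(z)^2\,dz<\infty$. The next lemma is the known variance
formula for $U$-statistics \cite[Lemma 3.5]{RS}, with a direct proof.

\begin{lemma}\label{lem:var}
If $p$ is nonnegative or admissible, then
\[
\E U(p)=\widehat p(\es)\qquad\text{and}\qquad
\E U(p)^2=\int\widehat p(z)^2\,dz.
\]
In particular, $\V U(p)=\|\widehat p\|^2$ for admissible $p$.
\end{lemma}

\begin{proof}
Let $p\geq0$. The first formula is \eqref{eq:mecke}. Every pair of finite sets
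can be written uniquely as $(ac,bc)$ with disjoint $a,b,c$. Thus
\eqref{eq:mecke} and \eqref{eq:split} give
\[
\E U(p)^2=\E\sum_{x\subset\eta}\ \sum_{a\sqcup b\sqcup c=x}p(ac)p(bc)
=\iiint p(ac)p(bc)\,da\,db\,dc=\int\widehat p(c)^2\,dc.
\]
For admissible $p$, the same computation for $|p|$ shows that all sums and
integrals converge absolutely.
\end{proof}

\subsection{$U$-statistics of Poisson point processes}

\begin{definition}
Let $f\colon X^k\to\R$ be symmetric and $\mu^k$-integrable. The sum $F=F(\eta)$
of $f$ over $\eta^k_{\neq}$ is the \emph{$U$-statistic} of order $k$ with
kernel $f$. It is \emph{absolutely convergent} if the $U$-statistic
$\overline F$ with kernel $|f|$ is square integrable.
\end{definition}

From now on, $F$ is absolutely convergent and $\sigma^2=\V F>0$. Define
$g(\{x_1,\ldots,x_k\})=k!f(x_1,\ldots,x_k)$, put $g(x)=0$ if $|x|\neq k$, and
let $h=\widehat{|g|}$. Then $F=U(g)$ and $\overline F=U(|g|)$. By Lemma
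\ref{lem:var}, absolute convergence means exactly that $g$ is admissible, and
\begin{equation}\label{eq:basic}
\sigma=\|\widehat g\|,\qquad |\widehat g|\leq h,\qquad
\int h(z)^2\,dz=\E\overline F^2<\infty.
\end{equation}
The function $h$ vanishes on sets of more than $k$ points. On sets of $i\leq k$
points it equals $i!\,\overline f_i$, where
\[
\overline f_i(x_1,\ldots,x_i)=\binom ki\int_{X^{k-i}}|f(x_1,\ldots,x_k)|
\,d\mu(x_{i+1})\cdots d\mu(x_k).
\]

The effect of adding a finite set $x$ to the process is
$\Delta_x=F(\eta\cup x)-F(\eta)$.

\begin{lemma}\label{lem:delta}
For almost every $x$,
\[
\Delta_x=\sum_{\es\neq u\subset x}U\bigl(g(u\,\cdot)\bigr)\quad\text{a.s.}
\qquad\text{and}\qquad
\E\Delta_x^2=\int\biggl(\sum_{\es\neq u\subset x}\widehat g(uy)\biggr)^2dy.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:split}, $\iint h(uy)^2\,du\,dy=\int2^{|z|}h(z)^2\,dz\leq2^k\,
\E\overline F^2<\infty$. Hence, for almost every $x$, the functions
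$g(u\,\cdot)$, $u\subset x$, are admissible. A finite subset of $\eta\cup x$
that is not contained in $\eta$ is uniquely of the form $uy$ with
$\es\neq u\subset x$ and $y\subset\eta$. This proves the first formula, and the
second follows from Lemma \ref{lem:var}.
\end{proof}

\section{The central limit theorem for $U$-statistics}\label{sec:CLT}

We write $W=(F-\E F)/\sigma$. We first bound $d_W(W,N)$ by two error terms.
Then we estimate these by $\|Q\|$, and finally $\|Q\|$ by the integrals
$M_{ij}(f)$.

\subsection{An abstract bound}

The two error terms are built from
\[
T=\int g(x)\Delta_x\,dx\qquad\text{and}\qquad R=\int|g(x)|\,\E\Delta_x^2\,dx.
\]

\begin{proposition}\label{prop:abstract}
The random variable $T$ is integrable, and
\[
d_W(W,N)\leq\frac{\sqrt{\V T}}{\sigma^2}+\frac R{\sigma^3}.
\]
\end{proposition}

\begin{proof}
Both $|F(\eta)|$ and $|F(\eta\cup x)|$ are at most $\overline F(\eta\cup x)$,
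and $\int|g(x)|\,\E\overline F(\eta\cup x)\,dx=\E\overline F^2<\infty$ by
\eqref{eq:mecke}. So $T$ is integrable, and we may apply \eqref{eq:mecke} to
$H(x,\eta)=g(x)\varphi(W)$ for any Lipschitz function $\varphi$. Since
$\E F=\int g(x)\,dx$, this yields
\begin{equation}\label{eq:coupling}
\E[W\varphi(W)]=\frac1\sigma\int g(x)\,
\E\bigl[\varphi(W+\Delta_x/\sigma)-\varphi(W)\bigr]\,dx.
\end{equation}
The choice $\varphi(t)=t$ shows that $\E T=\sigma^2$. If $\varphi$ solves
Stein's equation for $\psi$, then \eqref{eq:coupling} and \eqref{eq:taylor} give
\[
|\E\psi(W)-\E\psi(N)|=\bigl|\E[\varphi'(W)-W\varphi(W)]\bigr|
\leq\bigl|\E[\varphi'(W)(1-T/\sigma^2)]\bigr|+\frac R{\sigma^3}.
\]
As $|\varphi'|\leq1$, the first term on the right is at most
$\E|T-\E T|/\sigma^2\leq\sqrt{\V T}/\sigma^2$.
\end{proof}

\subsection{Estimating the error terms}

Define
\begin{equation}\label{eq:Q}
Q(z)=\sum_{b\sqcup c\sqcup y=z}\ \int\1(ac\neq\es)\,h(abc)\,h(acy)\,da.
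\end{equation}
Thus $Q(z)$ collects all products of two copies of $h$ whose arguments overlap
and together cover $z$. The common points outside $z$ are integrated out.

\begin{lemma}\label{lem:errors}
We have $\sqrt{\V T}\leq\|Q\|$ and $R\leq\sigma\|Q\|$.
\end{lemma}

\begin{proof}
We may assume $\|Q\|<\infty$. Insert the first formula of Lemma \ref{lem:delta}
into $T$, write $a$ for $u$, and integrate out $x\setminus a$ by
\eqref{eq:split}. This gives
\[
T=\int_{a\neq\es}\widehat g(a)\,U\bigl(g(a\,\cdot)\bigr)\,da=U(p),
\qquad\text{where}\quad p(y)=\int_{a\neq\es}\widehat g(a)\,g(ay)\,da.
\]
The rearrangements are allowed since
$\E\int h(a)\,U(|g(a\,\cdot)|)\,da=\int h(a)^2\,da<\infty$. Now
\[
|\widehat p(z)|\leq\widehat{|p|}(z)\leq\int_{a\neq\es}h(a)\,h(az)\,da\leq Q(z),
\]
because the last integral is the summand $b=c=\es$ of \eqref{eq:Q}. Also
$Q(\es)=\|h\|^2<\infty$. So $p$ is admissible, and Lemma \ref{lem:var} gives
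$\V T=\|\widehat p\|^2\leq\|Q\|^2$.

For $R$ we expand the square in the second formula of Lemma \ref{lem:delta},
and we bound \emph{only one} of the two factors $\widehat g$ by $h$:
\[
R\leq\iint|g(x)|\sum_{\es\neq u\subset x}\ \sum_{\es\neq v\subset x}
h(uy)\,|\widehat g(vy)|\,dx\,dy.
\]
Write $(u,v)=(ac,bc)$ with disjoint $a,b,c$, and integrate out $x\setminus abc$
by \eqref{eq:split}. This turns $|g(x)|$ into $h(abc)$. Then use
\eqref{eq:split} in the other direction to merge $b,c,y$ into one set $z$,
which is nonempty because $bc\neq\es$. We obtain
\begin{align*}
R&\leq\iiiint\1(ac\neq\es,\ bc\neq\es)\,h(abc)\,h(acy)\,|\widehat g(bcy)|
\,da\,db\,dc\,dy\\
&\leq\int_{z\neq\es}Q(z)\,|\widehat g(z)|\,dz\leq\|Q\|\,\|\widehat g\|.
\end{align*}
By \eqref{eq:basic}, the remaining factor $\|\widehat g\|$ equals $\sigma$,
whatever the sign of $f$.
\end{proof}

We now recall the integrals that occur in \eqref{eq:RS}.

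\begin{definition}
Arrange $2i+2j$ variables in four rows of lengths $i,j,i,j$. The set
$\overline\Pi_{i,j,i,j}$ consists of the partitions $\pi$ of these variables
with the following properties. Each block has at least two elements and at most
one from each row. Moreover, $\pi$ is connected: whenever the rows are divided
into two nonempty groups, some block meets both groups. For $1\leq i,j\leq k$,
\begin{equation}\label{eq:M}
M_{ij}(f)=\sum_{\pi\in\overline\Pi_{i,j,i,j}}\int_{X^{|\pi|}}
(\overline f_i\otimes\overline f_j\otimes\overline f_i\otimes\overline f_j)_\pi
\,d\mu^{|\pi|},
\end{equation}
where $|\pi|$ is the number of blocks and the subscript $\pi$ means that the
variables in each block are set equal.
\end{definition}

Writing out the integrals that define $\overline f_i$ and $\overline f_j$ turns
\eqref{eq:M} into the formula printed in \cite{RS}. Permuting the rows shows
that $M_{ij}(f)=M_{ji}(f)$.

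\begin{lemma}\label{lem:glue}
We have $\|Q\|\leq\sum_{i,j=1}^k\sqrt{M_{ij}(f)}$.
\end{lemma}

\begin{proof}
We first express $M_{ij}(f)$ as an integral over finite sets. Let $S$ range over
the eleven subsets of $\{1,2,3,4\}$ with at least two elements. For a family
$(z_S)$ of disjoint finite sets, put $w_l=\bigcup_{S\ni l}z_S$ for
$l=1,\ldots,4$. Let $C_{ij}$ be the set of families for which $w_1,\ldots,w_4$
have sizes $i,j,i,j$ and a connected intersection graph. Then
\begin{equation}\label{eq:Msets}
M_{ij}(f)=\int_{C_{ij}}h(w_1)h(w_2)h(w_3)h(w_4)\prod_Sdz_S.
\end{equation}
To see this, let $n_S$ be the number of blocks of $\pi$ that meet exactly the
rows in $S$. Whether $\pi$ is connected, and the value of its integral in
\eqref{eq:M}, depend only on $(n_S)$. Each $(n_S)$ compatible with the row
lengths comes from $(i!\,j!)^2/\prod_Sn_S!$ partitions: label the blocks, assign
the variables of each row bijectively to the blocks meeting that row, and forget
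the labels. The numerator turns the four factors $\overline f_i,\overline f_j$
into $h$, and the denominator turns $d\mu^{|\pi|}$ into $\prod_Sdz_S$ with
$|z_S|=n_S$. This proves \eqref{eq:Msets}.

Let $Q_{ij}$ be defined by \eqref{eq:Q} with the additional restrictions
$|abc|=i$ and $|acy|=j$, so that $Q=\sum_{i,j=1}^kQ_{ij}$. Write $Q_{ij}(z)^2$
as a product of two copies, with variables $a,b,c,y$ and $a',b',c',y'$. A pair
of decompositions $z=b\sqcup c\sqcup y=b'\sqcup c'\sqcup y'$ is the same as one
decomposition of $z$ into the nine intersections
\[
\begin{array}{c|lll}
\cap&b'&c'&y'\\ \hline
b&z_{13}&z_{134}&z_{14}\\
c&z_{123}&z_{1234}&z_{124}\\
y&z_{23}&z_{234}&z_{24}
\end{array}
\]
Together with $z_{12}=a$ and $z_{34}=a'$ these form a family $(z_S)$, and
\[
w_1=abc,\qquad w_2=acy,\qquad w_3=a'b'c',\qquad w_4=a'c'y'.
\]
By \eqref{eq:split}, $\|Q_{ij}\|^2$ is therefore the integral of
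$h(w_1)h(w_2)h(w_3)h(w_4)$ over all families for which $w_1,\ldots,w_4$ have
sizes $i,j,i,j$ and the three sets
\[
w_1\cap w_2=ac,\qquad w_3\cap w_4=a'c',\qquad(w_1\cup w_2)\cap(w_3\cup w_4)=z
\]
are nonempty. Every such family belongs to $C_{ij}$. Hence
$\|Q_{ij}\|^2\leq M_{ij}(f)$, and the triangle inequality completes the proof.
\end{proof}

The three preceding statements combine to give the main result.

\begin{theorem}\label{thm:main}
Let $F$ be an absolutely convergent $U$-statistic of order $k$ with $\V F>0$,
and let $N$ be a standard Gaussian random variable. Then
\[
d_W\biggl(\frac{F-\E F}{\sqrt{\V F}},N\biggr)
\leq2\sum_{i,j=1}^k\frac{\sqrt{M_{ij}(f)}}{\V F}
\leq2\min\{k,2\}\sum_{1\leq i\leq j\leq k}\frac{\sqrt{M_{ij}(f)}}{\V F}.
\]
In particular, \eqref{eq:RS} holds.
\end{theorem}

\begin{proof}
Proposition \ref{prop:abstract} and Lemma \ref{lem:errors} give
$d_W(W,N)\leq2\|Q\|/\sigma^2$, and Lemma \ref{lem:glue} yields the first
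inequality. The two sums coincide for $k=1$. For $k\geq2$ we use
$M_{ij}(f)=M_{ji}(f)$.
\end{proof}

\begin{remark}
It is enough to assume $0<\V F<\infty$, since absolute convergence is automatic
when the bound is finite. Indeed, $\overline f_i$ is integrable, and a partition
into $i$ blocks of size four shows that
$\int\overline f_i^{\,4}\,d\mu^i\leq M_{ii}(f)$. If all $M_{ii}(f)$ are finite,
then each $\overline f_i$ is square integrable, and
$\E\overline F^2=\int h(z)^2\,dz<\infty$ by Lemma \ref{lem:var}.
\end{remark}

\section{Geometric $U$-statistics}\label{sec:geom}

The applications in \cite{RS} can be run from Theorem \ref{thm:main}. As an
example, we restate the rate of convergence of \cite[Theorem 5.2]{RS} with the
new constant, following the scaling argument given there. Let
$\mu=\lambda\theta$ with $\lambda\geq1$ and a fixed measure $\theta$, and let
$f$ be independent of $\lambda$. Write $\widetilde M_{ij}$ for the value of
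$M_{ij}(f)$ at $\lambda=1$, and put
\[
\widetilde V=k^2\int_X\biggl(\int_{X^{k-1}}f(x_1,\ldots,x_k)
\,d\theta(x_2)\cdots d\theta(x_k)\biggr)^2d\theta(x_1).
\]

\begin{corollary}
If $F$ is absolutely convergent and $\widetilde V>0$, then
\[
d_W\biggl(\frac{F-\E F}{\sqrt{\V F}},N\biggr)
\leq2\lambda^{-1/2}\sum_{i,j=1}^k\frac{\sqrt{\widetilde M_{ij}}}{\widetilde V}.
\]
\end{corollary}

\begin{proof}
Keeping only the one-point sets in $\V F=\|\widehat g\|^2$ gives
$\V F\geq\lambda^{2k-1}\widetilde V$. The summand of $\pi$ in \eqref{eq:M} is
homogeneous in $\lambda$ of degree
$4k-2i-2j+|\pi|=4k-\sum_{B\in\pi}(|B|-1)$. A block $B$ lowers the number of
connected groups of rows by at most $|B|-1$, and $\pi$ lowers it from four to
one. So the degree is at most $4k-3$, and
$M_{ij}(f)\leq\lambda^{4k-3}\widetilde M_{ij}$. Now apply Theorem
\ref{thm:main}.
\end{proof}

\end{document}
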